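\documentclass[reqno]{amsart}
\usepackage{amsfonts,amssymb,mathtools,fullpage}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Open Problem}
\newtheorem{pgraph}[theorem]{{\!\!}}
\numberwithin{equation}{section}
\numberwithin{theorem}{subsection}

\newcommand{\enum}{\begin{enumerate}[{\rm (1)},leftmargin=*,itemsep=1ex]}
\newcommand{\eenum}{\end{enumerate}}
\newcommand{\FX}{F\langle X\rangle}
\newcommand{\bS}{\boldsymbol S}
\DeclareMathOperator{\I}{Id}
\DeclareMathOperator{\V}{var}
\DeclareMathOperator{\bd}{bd}
\DeclareMathOperator{\cyc}{cyc}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Polynomial identities of exponential degree for subalgebras of matrix algebras}
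\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the degrees needed to generate the polynomial identities of a finite-dimensional associative algebra over a field $F$ of characteristic zero. For every $n\geq12$ we construct a subalgebra of $M_n(F)$ such that every basis of its identities contains a polynomial of degree at least $2^{\sqrt{n/3}-5/2}$. Hence Kemer's finite basis theorem admits no degree bound polynomial in the dimension. We also prove an exponential lower bound for Kemer's representability theorem: there are $T$-ideals generated in degree at most $r$, and containing a Capelli identity, such that the radical of every finite-dimensional algebra with exactly those identities has nilpotency index $2^{\Omega(r^{1/6})}$.
\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a field of characteristic zero and let $\I(A)$ denote the $T$-ideal of polynomial identities of an associative $F$-algebra $A$. Two theorems of Kemer link finite-dimensional algebras with finite sets of identities (\cite{Kemer1987,Kemer1991}, see also \cite{AKK}). His finite basis theorem, which solved Specht's problem, says that every $T$-ideal is finitely generated. Thus there is a least integer $\bd(A)$, the \emph{basis degree} of $A$, such that all identities of $A$ follow from those of degree at most $\bd(A)$. His representability theorem says that a $T$-ideal containing a Capelli identity is the ideal of identities of a finite-dimensional algebra. Neither statement says how large the resulting object has to be.

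Bases are known for few algebras, and in the classical cases their degrees are small. For upper triangular matrices $\bd(UT_n(F))=2n$ (\cite{Maltsev}), and $\bd(M_2(F))=5$ (\cite{Razmyslov1973,Drensky1981}). The ideal of a block triangular algebra is the product of the ideals of its blocks (\cite{Lewin,GZ}). For incidence algebras, path algebras and intersections of such products we refer to \cite{BCDP,ZZ}, and for a survey of the finite basis problem to \cite{DrenskySurvey}. No basis is known for $M_3(F)$, but bases of low degree appear as soon as matrices are given some extra structure. The trace identities of $M_n(F)$ follow from the Cayley--Hamilton identity (\cite{Procesi,Razmyslov1974}), and its $\mathbb Z_n$-graded identities are generated in degree $3$ (\cite{Vasilovsky}). Brox and Rizzo (\cite{BroxRizzo}) proved that its differential identities under all derivations are generated in degree $2$. Several related finiteness theorems also hold with polynomial bounds, such as the generation of matrix invariants (\cite{Razmyslov1974}) and the nilpotency of finitely generated nil algebras of bounded index (\cite{Domokos}). It is therefore natural to ask whether $\bd(A)$ is bounded by a polynomial in $\dim A$. As far as we know, no superpolynomial lower bound has been published.

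The main purpose of this paper is to answer this question in the negative. For all $k\geq1$ and $t\geq2$ we construct an explicit algebra $A_k$ of block triangular matrices, of order at most $3tk(k+3)/2$ and with diagonal blocks of order at most $k$, such that
\[\bd(A_k)\geq 2t^k-2\]
(Theorem \ref{main}). The bound is already forced by an identity in two variables. Taking $t=2$ we get subalgebras of $M_n(F)$ of basis degree at least $2^{\sqrt{n/3}-5/2}$, and so algebras of dimension at most $d$ and basis degree $2^{\Omega(d^{1/4})}$ (Corollary \ref{maincor}).

In Section \ref{General} we introduce path identities, which are identities involving a family of orthogonal idempotents, and we show how to convert them into ordinary identities. The conversion places a power of a Vandermonde-type product between the variables, a device that goes back to Formanek's central polynomial (\cite{Formanek}). The description of matrix evaluations by Eulerian paths goes back to Swan (\cite{Swan}).

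In Section \ref{Matrix} we construct $A_k$. We use gluing of blocks and arrows, in the sense of Belov-Kanel, Rowen and Vishne (\cite{BRV}), to make certain closed paths anticommute. The idea of the proof is as follows. A closed walk on the line $k,k-1,\ldots,0$ is a plane tree. The algebra $A_k$ tests only the rightmost branch of the tree, asking that its nodes have at least $t$ children, and this needs only polynomially many dimensions. The gluing forces a cyclic symmetry at each node of that branch, which lets us move any other branch to the rightmost position. So all branches are tested, and the lexicographically smallest tree that passes has $t^k$ leaves (Proposition \ref{smalltrees}). In Section \ref{Degree} we turn this into the degree bound, by evaluating in $M_{k+1}(F[\xi_1,\ldots,\xi_k])$.

Finally, in Section \ref{Representability} we go in the opposite direction, from identities to algebras. We construct $T$-ideals generated in degree $O(k^6)$ and containing a Capelli identity, such that every finite-dimensional algebra with exactly those identities has a radical of nilpotency index at least $2^{k+1}-1$ (Theorem \ref{kemer}). This index is one of the two parameters on which Kemer's proof proceeds by induction.

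We do not find a basis for the full matrix algebra, and our results give no new bound on $\bd(M_n(F))$. They do show that a polynomial upper bound for $M_n(F)$, if there is one, cannot come from an argument valid for all finite-dimensional algebras.

\section{General setting}\label{General}

\subsection{Preliminaries}
\mbox{}\medskip

All algebras are associative over the field $F$ of characteristic zero, and homomorphisms need not preserve units. We write $B^1$ for $B$ with a unit adjoined, $J(B)$ for the Jacobson radical, and $E_{pq}$ for matrix units. If $B$ is defined over an extension of $F$, then $\I(B)$ consists of its identities with coefficients in $F$. It does not change under further extension of scalars.

\begin{pgraph}\textbf{$T$-ideals.}
Let $\FX$ be the free nonunital algebra on a countably infinite set $X$. By $\I_{\leq d}(A)$ we denote the $T$-ideal generated by the identities of $A$ of degree at most $d$. It is also generated by the multilinear ones. A $T$-ideal $\Gamma$ is \emph{unitary} if it is invariant under the substitutions $x\mapsto x+1$, $x\in X$. In that case $B^1$ satisfies $\Gamma$ whenever $B$ does. If $A\neq0$ is unital then $\I(A)$ and $\I_{\leq d}(A)$ are unitary, and sums and intersections of unitary $T$-ideals are unitary.

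The \emph{Capelli identity of rank $r$} is the $T$-ideal generated by all multilinear polynomials alternating in $r$ variables. It is generated in degree at most $2r-1$, and it holds in every algebra of dimension less than $r$. The standard polynomial $s_{2n}$ is an identity of $M_n(F)$, while $s_{2n-1}$ is not (\cite{AL}). We use Kemer's representability theorem in the following form (\cite{Kemer1991}, see also \cite{AKK,GZ}): \emph{a $T$-ideal containing a Capelli identity equals $\I(B)$ for some finite-dimensional algebra $B$ over an extension field of $F$.} We may take that field algebraically closed and, if the $T$-ideal is unitary, $B$ unital.
\end{pgraph}

\begin{pgraph}\textbf{Block triangular algebras.}\label{triangular}
Given subalgebras $R_i\subseteq M_{m_i}(F)$, let $UT(R_1,\ldots,R_s)$ be the algebra of block upper triangular matrices with $i$th diagonal block in $R_i$ and arbitrary blocks above the diagonal. We allow $m_i=0$. If $a_1,\ldots,a_s$ belong to this algebra and the $i$th diagonal block of $a_i$ is zero for each $i$, then $a_1\cdots a_s=0$. Indeed, by induction the first $i$ block columns of $a_1\cdots a_i$ are zero.
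\end{pgraph}

\subsection{Path identities}

\begin{pgraph}\textbf{The algebra $\Pi_k$.}
Let $\Pi_k$ be the path algebra of the quiver with vertices $0,\ldots,k$ and countably many arrows from $a$ to $b$ for every pair $(a,b)$. We compose paths from left to right, write $e_a$ for the trivial path at $a$, and regard $\Pi_{k-1}$ as a subalgebra of $\Pi_k$. A homomorphism $\rho:\Pi_k\to B$ amounts to a choice of orthogonal idempotents $\rho(e_a)$ and of an element of $\rho(e_a)B\rho(e_b)$ for each arrow from $a$ to $b$. When we define one, the arrows not mentioned are sent to $0$.

An element of $\Pi_k$ is a \emph{path identity} of $B$ if every homomorphism $\Pi_k\to B$ kills it. Path identities form an ideal. It is invariant under \emph{substitutions}, that is, endomorphisms of $\Pi_k$ fixing every $e_a$. Since $M_s(F)$ has at most $s$ nonzero orthogonal idempotents,
\[\text{a path visiting more than $s$ distinct vertices is a path identity of }M_s(F).\tag{P}\label{P}\]
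An element is \emph{multilinear} in the arrows $a_1,\ldots,a_N$ if it is a linear combination of paths using each $a_i$ exactly once and no other arrow.
\end{pgraph}

\begin{pgraph}\textbf{Tours.}
A \emph{down step of level $j$} is an arrow from $j$ to $j-1$, and an \emph{up step of level $j$} is an arrow from $j-1$ to $j$. A \emph{tour of height $k$} is a path from $k$ to $k$ in $\Pi_k$, possibly trivial, made of pairwise distinct steps. Its \emph{profile} is $\nu=(\nu_k,\ldots,\nu_1)$, where $\nu_j$ is its number of down steps of level $j$. This is also its number of up steps of level $j$. We order $\mathbb Z^k$ lexicographically, from left to right. For $k\geq1$, a tour factors uniquely into $\nu_k$ \emph{excursions} $\alpha v\beta$, where $\alpha$ and $\beta$ are a down and an up step of level $k$ and $v$ is a tour of height $k-1$.

A \emph{tour polynomial} is a linear combination $z$ of tours of the same height with the same set of arrows. It has a well-defined profile. We denote the sum of its coefficients by $\sigma(z)$.
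\end{pgraph}

\subsection{Relating path identities to polynomial identities}
\mbox{}\medskip

Let $z\in e_k\Pi_ke_k$ be multilinear in $a_1,\ldots,a_N$, with $N\geq1$. Reading arrows as variables, we view $z$ also as a polynomial $z(y_1,\ldots,y_N)\in\FX$. Put $v_0:=k$ and let $v_i$ be the end vertex of $a_i$. For $\ell\geq1$ define
\begin{align*}
\Phi(\tau_0,\ldots,\tau_N)&:=\prod_{p<q,\ v_p\neq v_q}(\tau_p-\tau_q)^\ell=\sum_m c_m\tau_0^{m_0}\cdots\tau_N^{m_N},\\
z^{[\ell]}(x,y_1,\ldots,y_N)&:=\sum_m c_m\,x^{m_0}z(y_1x^{m_1},\ldots,y_Nx^{m_N}).
\end{align*}
Then $\Phi(v_0,\ldots,v_N)\neq0$ and $\deg z^{[\ell]}\leq N+\ell N(N+1)/2$. In particular,
\[\deg z^{[2n]}\leq 2n^3\quad\text{if }N\leq n\text{ and }n\geq2.\tag{D}\label{D}\]

\begin{lemma}[\textbf{Conversion}]\label{conversion}
\mbox{}
\enum
\item For every homomorphism $\rho:\Pi_k\to B$, the value of $z^{[\ell]}$ at $x=\sum_a a\,\rho(e_a)$, $y_i=\rho(a_i)$ is $\Phi(v_0,\ldots,v_N)\rho(z)$. Hence if $z^{[\ell]}\in\I(B)$ then $z$ is a path identity of $B$.
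\item Let $K\supseteq F$ be algebraically closed and let $B$ be a unital $K$-subalgebra of $M_n(K)$. If $z$ is a path identity of $B$, then $z^{[\ell]}\in\I(B)$ for all $\ell\geq2n$.
\eenum
\end{lemma}

\begin{proof}
Item (1) follows from $\rho(a_i)x=v_i\rho(a_i)$ and $x\rho(z)=v_0\rho(z)$.

For item (2), take $x,y_1,\ldots,y_N\in B$. Write $K[x]=\bigoplus_\lambda K[x]p_\lambda$, where the $p_\lambda$ are the projections onto the generalized eigenspaces of $x$. Let $x_i\in K[x]^{\otimes(N+1)}$ be $x$ placed in factor $i$, for $0\leq i\leq N$. We have $(x-\lambda)^np_\lambda=0$. Hence $(x_p-x_q)^\ell$ vanishes in the summand $\bigotimes_iK[x]p_{\lambda_i}$ whenever $\lambda_p=\lambda_q$. Therefore $\Phi(x_0,\ldots,x_N)$ is a sum of tensors $g_0\otimes\cdots\otimes g_N$ with $g_i\in K[x]p_{\lambda_i}$ and $\lambda_p\neq\lambda_q$ whenever $v_p\neq v_q$. The value of $z^{[\ell]}$ is the sum of the corresponding elements $g_0z(y_1g_1,\ldots,y_Ng_N)$.

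Fix one such tensor. Let $\rho(e_a)$ be the sum of the $p_\lambda$ over the set $\{\lambda_i\mid v_i=a\}$. These idempotents are orthogonal and $g_i\rho(e_{v_i})=g_i$. If $a_i$ starts at $b$, put $\rho(a_i):=\rho(e_b)y_ig_i$. This defines a homomorphism $\rho:\Pi_k\to B$. Every monomial of $z$ is a path starting at $v_0$, so in $g_0\rho(z)$ each factor $\rho(e_b)$ is absorbed by the $g_p$ on its left. Thus $g_0z(y_1g_1,\ldots,y_Ng_N)=g_0\rho(z)=0$.
\end{proof}

\section{Matrix setting}\label{Matrix}

We fix an integer $t\geq2$. The constructions of this section commute with extension of scalars, and its results hold over every extension of $F$.

\subsection{The algebras $A_k$}

\begin{pgraph}\textbf{Corridors.}
For $j\geq1$ and $m\geq0$ put
\[C_j^m:=UT(F,M_j(F),F,\ldots,F,M_j(F),F),\]
with $m$ blocks $M_j(F)$, called \emph{rooms}, and $m+1$ blocks $F$, called \emph{doors}. We number the doors $0,\ldots,m$ and the rooms $1,\ldots,m$. The index of door $r$ is written $r$, and the indices in room $r$ are written $(r,0),\ldots,(r,j-1)$.
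\end{pgraph}

\begin{pgraph}\textbf{Two glued corridors.}
Take two copies of the index set of $C_j^t$, the \emph{branches} $+$ and $-$. Identify their doors $0$, and identify their doors $t$. The matrix units of the two copies of $C_j^t$ then span a unital subalgebra $D_j$ of $M_{2t(j+1)}(F)$.

Let $0\leq p<q\leq t$ with $(p,q)\neq(0,t)$. For $a\in D_j$ let $a^\pm_{[p,q]}$ be the principal submatrix of $a$ on the indices of branch $\pm$ from door $p$ to door $q$ inclusive. The map $a\mapsto a^\pm_{[p,q]}$ is a homomorphism $D_j\to C_j^{q-p}$. Put $s:=\diag(1,\ldots,1,-1)\in C_j^1$ and
\[B_j:=\left\{a\in D_j\ \middle|\ a^+_{[0,t-1]}=a^-_{[1,t]},\quad a^+_{[t-1,t]}=s\,a^-_{[0,1]}\,s\right\}.\tag{G}\label{G}\]
This is a unital subalgebra of $D_j$. Informally, branch $-$ repeats branch $+$ with the last room moved to the front and one sign changed.
\end{pgraph}

\begin{pgraph}\textbf{The recursion.}
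Let $A_0$ be the zero algebra of matrices of order $n_0:=0$, and define
\[A_j:=B_j\times UT(C_j^{t-1},A_{j-1},F)\subseteq M_{n_j}(F),\]
with the two factors placed block diagonally. Then
\[n_j=n_{j-1}+2t(j+1)+(t-1)j+t+1\leq n_{j-1}+3t(j+1),\]
so $n_k\leq3tk(k+3)/2$. The algebra $A_k$ is unital. After reordering the indices, it consists of block triangular matrices with diagonal blocks of order at most $k$.

Keeping only one factor at each stage, we get algebras $A_j^{(i)}$ for $0\leq i\leq j$:
\[A_0^{(0)}:=A_0,\qquad A_j^{(j)}:=B_j\ \ (j\geq1),\qquad A_j^{(i)}:=UT(C_j^{t-1},A_{j-1}^{(i)},F)\ \ (i<j).\]
Each $A_j^{(i)}$ is a unital algebra of matrices of order at most $n_j$. Padded with zeros, it is a subalgebra of $A_j$.
\end{pgraph}

\subsection{Path identities of $A_k$}
\mbox{}\medskip

We call an element of $e_j\Pi_je_j$ \emph{full} if it is a linear combination of paths each of which visits all of $0,\ldots,j$. We write
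\[\cyc(Q_1,\ldots,Q_t):=Q_1Q_2\cdots Q_t+Q_2\cdots Q_tQ_1+\cdots+Q_tQ_1\cdots Q_{t-1}.\]

\begin{lemma}\label{vanishing}
Let $j\geq1$. For $1\leq r\leq t$ let $Q_r:=\alpha_rZ_r\beta_r$, where $\alpha_r$ and $\beta_r$ are a down and an up step of level $j$ and $Z_r\in e_{j-1}\Pi_{j-1}e_{j-1}$.
\enum
\item If $Z_1,\ldots,Z_t$ are full, then $\cyc(Q_1,\ldots,Q_t)$ is a path identity of $B_j$.
\item If $Z_1,\ldots,Z_{t-1}$ are full and $Z_t$ is a path identity of a subalgebra $R\subseteq M_m(F)$, then $Q_1\cdots Q_t$ is a path identity of $UT(C_j^{t-1},R,F)$.
\eenum
\end{lemma}

\begin{proof}
\mbox{}
\enum
\item Let $\rho:\Pi_j\to B_j$ be a homomorphism. In either branch, give door $r$ position $2r$ and room $r$ position $2r-1$. A nonzero entry of a matrix of $D_j$ either lies in a diagonal block, or has its column at a higher position than its row. By \eqref{P}, $\rho(\alpha_r)$ and $\rho(\beta_r)$ have zero diagonal entries at all doors. Also by \eqref{P}, all diagonal blocks of $\rho(\alpha_rZ_r)$ and $\rho(Z_r\beta_r)$ are zero.

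We claim that every nonzero entry $(p,q)$ of $\rho(Q_r)$ raises the position by at least $2$. It raises it by at least $1$. If it raised it by exactly $1$, then one of $p,q$ would be a door. If $p$ is a door, the factorization $\rho(\alpha_r)\rho(Z_r\beta_r)$ shows that the entry is zero. If $q$ is a door, the factorization $\rho(\alpha_rZ_r)\rho(\beta_r)$ does. This proves the claim.

Positions range from $0$ to $2t$. So $\rho(Q_1\cdots Q_t)$ is a multiple of $E_{0t}$, and only the two routes through the successive doors of a branch contribute to it. Let $\lambda_r(Q)$ be the entry of $\rho(Q)$ from door $r-1$ to door $r$ in branch $+$, and put $\Lambda(Q_1,\ldots,Q_t):=\prod_r\lambda_r(Q_r)$. By \eqref{G}, the successive door-to-door entries of $\rho(Q)$ in branch $-$ are $-\lambda_t(Q),\lambda_1(Q),\ldots,\lambda_{t-1}(Q)$. Hence
\[\rho(Q_1\cdots Q_t)=\big(\Lambda(Q_1,\ldots,Q_t)-\Lambda(Q_2,\ldots,Q_t,Q_1)\big)E_{0t}.\]
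The sum of these expressions over all cyclic shifts is zero.

\item Write
\[Q_1\cdots Q_t=\alpha_1\cdot(Z_1\beta_1)\cdot\alpha_2\cdots(Z_{t-1}\beta_{t-1})\cdot\alpha_t\cdot Z_t\cdot\beta_t.\]
The algebra has the $2t+1$ diagonal blocks $F,M_j(F),F,\ldots,M_j(F),F,R,F$. By \eqref{P} and the hypothesis on $Z_t$, the $i$th factor is a path identity of the $i$th block. Now apply \ref{triangular}.\qedhere
\eenum
\end{proof}

\begin{pgraph}\textbf{The polynomials $z_j$.}\label{zj}
Put $z_0:=e_0$ and
\[z_j:=\cyc\big(\alpha_1z_{j-1,1}\beta_1,\ \ldots,\ \alpha_tz_{j-1,t}\beta_t\big).\]
Here the $z_{j-1,r}$ are copies of $z_{j-1}$ in disjoint sets of arrows, and the $\alpha_r,\beta_r$ are distinct steps of level $j$. Then $z_j$ is a full tour polynomial of height $j$, with $\sigma(z_j)>0$ and with profile
\[\theta_j:=(t,t^2,\ldots,t^j).\]
By Lemma \ref{vanishing} and induction on $j$, \emph{$z_j$ is a path identity of $A_j$.}
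\end{pgraph}

We now show that $\theta_j$ is the least profile of such a polynomial with nonzero sum of coefficients.

\begin{proposition}[\textbf{Least profile}]\label{smalltrees}
Let $z$ be a tour polynomial of height $j$ and profile $\nu<\theta_j$. If $z$ is a path identity of $A_j^{(i)}$ for all $0\leq i\leq j$, then $\sigma(z)=0$.
\end{proposition}

\begin{proof}
We use induction on $j$. For $j=0$ there is nothing to prove. Let $j\geq1$ and put $m:=\nu_j$, so that $m\leq t$.

The \emph{type} of a tour is the sequence $\bS=(S_1,\ldots,S_m)$ of the sets of arrows of its successive excursions. Let $\sigma(\bS)$ be the sum of the coefficients in $z$ of the tours of type $\bS$. It suffices to show that $\sigma(\bS)=0$ for every type $\bS$.

Let $\alpha_r$ and $\beta_r$ be the down and the up step of level $j$ in $S_r$. Define $\rho_{\bS}:\Pi_j\to C_j^m$ by
\[e_j\mapsto\sum_{r=0}^mE_{rr},\qquad e_a\mapsto\sum_{r=1}^mE_{(r,a),(r,a)}\ \ (a<j),\qquad
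\alpha_r\mapsto E_{r-1,(r,j-1)},\qquad\beta_r\mapsto E_{(r,j-1),r},\]
and by sending any other arrow of $S_r$, from $a$ to $b$, to $E_{(r,a),(r,b)}$. A tour with the same arrows as $z$ is sent to $E_{0m}$ if it has type $\bS$, and to $0$ otherwise. Thus
\[\rho_{\bS}(z)=\sigma(\bS)E_{0m}.\]
If $m<t$, then $C_j^m$ is a subalgebra of $A_j^{(0)}$ and so $\sigma(\bS)=0$. From now on let $m=t$. Since $\nu<\theta_j$, this forces $j\geq2$.

\smallskip
We first prove that $\sigma(\bS)$ is invariant under cyclic shifts of $\bS$. Put $\bS':=(S_t,S_1,\ldots,S_{t-1})$. Define $\rho:\Pi_j\to D_j$ by using $\rho_{\bS}$ on branch $+$ and $\rho_{\bS'}$ on branch $-$, with the image of $\beta_t$ on branch $-$ multiplied by $-1$. More precisely, $\rho(e_j)$ is the sum of the diagonal units at all doors, and every other vertex and every arrow is sent to the sum of its two images. These matrices satisfy \eqref{G}, so $\rho$ takes values in $B_j=A_j^{(j)}$. The image of a step on one branch times the image of a step on the other is zero. Therefore
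\[0=\rho(z)=\big(\sigma(\bS)-\sigma(\bS')\big)E_{0t}.\]

Each set $S_r\setminus\{\alpha_r,\beta_r\}$ is the set of arrows of a tour of height $j-1$. The profiles of these $t$ tours add up to
\[(\nu_{j-1},\ldots,\nu_1)<(t^2,\ldots,t^j)=t\,\theta_{j-1}.\]
So one of them is less than $\theta_{j-1}$. By cyclic invariance we may assume that it is the last one.

\smallskip
For a tour $v$ of height $j-1$ with set of arrows $S_t\setminus\{\alpha_t,\beta_t\}$, let $c(v)$ be the sum of the coefficients in $z$ of the tours of type $\bS$ whose last excursion is $\alpha_tv\beta_t$. Put $z':=\sum_vc(v)v$. Then $\sigma(z')=\sigma(\bS)$, and the profile of $z'$ is less than $\theta_{j-1}$. By induction it is enough to show that $z'$ is a path identity of $R:=A_{j-1}^{(i)}$ for every $i<j$.

Let $\eta:\Pi_{j-1}\to R$ be a homomorphism, and let $\lambda$ be a row vector and $\mu$ a column vector of the size of $R$. Put $\rho':=\rho_{(S_1,\ldots,S_{t-1})}$. Define $\rho:\Pi_j\to UT(C_j^{t-1},R,F)=A_j^{(i)}$ as follows.
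\begin{itemize}
\item $\rho(e_j):=\diag(\rho'(e_j),0,1)$, and $\rho(e_a):=\diag(\rho'(e_a),\eta(e_a),0)$ for $a<j$.
\item The arrows of $S_1,\ldots,S_{t-1}$ are sent by $\rho'$ into the first diagonal block. The arrows of $S_t\setminus\{\alpha_t,\beta_t\}$ are sent by $\eta$ into the second one.
\item $\rho(\alpha_t)$ lies in block $(1,2)$. Its only nonzero row is $\lambda\eta(e_{j-1})$, placed at door $t-1$.
\item $\rho(\beta_t)$ is the column $\eta(e_{j-1})\mu$ in block $(2,3)$.
\end{itemize}
Among the tours of $z$, only those of type $\bS$ can have nonzero image. The upper right entry of $\rho(z)$ is $\lambda\eta(z')\mu$. Since $\rho(z)=0$ and $\lambda,\mu$ are arbitrary, we get $\eta(z')=0$.
\end{proof}

\section{Polynomial identities of $A_k$}\label{Degree}

From now on we fix $k\geq1$ and put
\[n:=3tk(k+3)/2,\qquad\theta:=\theta_k.\]
Note that $n\geq n_k$ and $n\geq k+4$.

\subsection{Evaluation in matrices over a polynomial ring}
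\mbox{}\medskip

Let $F[\xi]:=F[\xi_1,\ldots,\xi_k]$, and write $\xi^\gamma:=\xi_k^{\gamma_k}\cdots\xi_1^{\gamma_1}$ for $\gamma=(\gamma_k,\ldots,\gamma_1)$. For $0\leq a,b\leq k$ put
\[\varepsilon_{ab}:=\Big(\prod_{\min(a,b)<j\leq\max(a,b)}\xi_j\Big)E_{ab},\qquad
\mathcal O:=\bigoplus_{a,b}F[\xi]\,\varepsilon_{ab}\subseteq M_{k+1}(F[\xi]).\]
Since $\varepsilon_{ab}\varepsilon_{bc}$ is a monomial multiple of $\varepsilon_{ac}$, the module $\mathcal O$ is a subalgebra. Let $\omega:\Pi_k\to\mathcal O$ send $e_a$ to $E_{aa}$ and every arrow from $a$ to $b$ to $\varepsilon_{ab}$. For a tour polynomial $z$ of height $k$ and profile $\nu$ we have
\[\omega(z)=\sigma(z)\,\xi^{2\nu}E_{kk}.\tag{W}\label{W}\]
We say that $\xi^\gamma$ \emph{occurs} in $f\in\FX$ if it has nonzero coefficient in the $(k,k)$ entry of some value of $f$ on $\mathcal O$.

\begin{proposition}\label{occurs}
Suppose that $\xi^\gamma$ occurs in $f$.
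\enum
\item If $f\in\I(M_{k+1}(F))+\bigcap_{i=0}^k\I(A_k^{(i)})$, then $\gamma\geq2\theta$.
\item If $f\in\I(M_{k+1}(F))+\I_{\leq d}(A_k)$ and $\gamma=2\theta$, then $d\geq2t^k-2$.
\eenum
\end{proposition}

\begin{proof}
The identities of $M_{k+1}(F)$ vanish on $\mathcal O$. So we may assume that $f=u\,g(w_1,\ldots,w_m)\,u'$, where $u,u'$ are possibly empty words and $g$ is a multilinear identity of all the $A_k^{(i)}$. In case (2) we may also assume that $m\leq d$. By multilinearity, the $(k,k)$ entry of any value of $f$ is an $F[\xi]$-linear combination of the $(k,k)$ entries of matrices
\[\varepsilon_{ka}\,g(\varepsilon_{a_1b_1},\ldots,\varepsilon_{a_mb_m})\,\varepsilon_{bk}.\]
Such a matrix equals $\omega(z)$ for $z:=P_0\,g(P_1,\ldots,P_m)\,P_{m+1}$. Here the $P_r$ are shortest paths made of steps between the corresponding vertices, chosen with no arrow in common. The element $z$ is a tour polynomial, and it is a path identity of all the $A_k^{(i)}$.

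By \eqref{W}, for one such $z$ we have $\sigma(z)\neq0$ and $\xi^{2\nu}$ divides $\xi^\gamma$, where $\nu$ is the profile of $z$. Proposition \ref{smalltrees} gives $\gamma\geq2\nu\geq2\theta$, which proves (1). If $\gamma=2\theta$ then $\nu=\theta$, so the paths $P_r$ contain $2t^k$ steps of level $1$ in all. Each of them contains at most one. Hence $2t^k\leq m+2\leq d+2$.
\end{proof}

\subsection{The basis degree of $A_k$}

\begin{theorem}\label{main}
The polynomial $f_k(x,y):=z_k^{[2n]}(x,y,\ldots,y)$ is an identity of $A_k$. It does not follow from the identities of $A_k$ of degree less than $2t^k-2$, even together with all the identities of $M_{k+1}(F)$. In particular,
\[\bd(A_k)\geq2t^k-2.\]
\end{theorem}

\begin{proof}
By \ref{zj} and Lemma \ref{conversion}(2), applied over the algebraic closure of $F$, we have $f_k\in\I(A_k)$. By Proposition \ref{occurs}(2), it remains to show that $\xi^{2\theta}$ occurs in $f_k$. Evaluate at
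\[x=\sum_{a=0}^k aE_{aa},\qquad y=\sum_{j=1}^k(\varepsilon_{j,j-1}+\varepsilon_{j-1,j}).\]
Let $a_1,\ldots,a_N$ be the arrows of $z_k$, and let $v_i$ and $\Phi$ be as in the definition of $z_k^{[2n]}$. Fix a tour $w$ of $z_k$. Its contribution to the $(k,k)$ entry is a sum over the walks from $k$ to $k$ in $\{0,\ldots,k\}$ made of $N$ moves of size one. Put $u_0:=k$, and let $u_i$ be the vertex that the walk reaches at the move which stands in the place of $a_i$ in $w$. The walk contributes $\Phi(u_0,\ldots,u_N)$ times a monomial in $\xi$.

If this is nonzero, then $u_p\neq u_q$ whenever $v_p\neq v_q$. The $v_i$ take all $k+1$ values, so $u_i=\pi(v_i)$ for a permutation $\pi$ of $\{0,\ldots,k\}$ with $\pi(k)=k$. Since $w$ has steps of every level, $|\pi(j)-\pi(j-1)|=1$ for all $j$. Hence $\pi$ is the identity. So exactly one walk contributes for each $w$, and the entry equals $\sigma(z_k)\Phi(v_0,\ldots,v_N)\xi^{2\theta}\neq0$.
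\end{proof}

\begin{corollary}\label{maincor}
\mbox{}
\enum
\item For every $m\geq12$, the algebra $M_m(F)$ has a unital subalgebra $A$ with $\bd(A)\geq2^{\sqrt{m/3}-5/2}$. Hence there are algebras of dimension at most $d$ and basis degree $2^{\Omega(d^{1/4})}$.
\item For every fixed $k$ there is $c_k>0$ such that, for all large $d$, some algebra $A$ of block triangular matrices with diagonal blocks of order at most $k$ satisfies $\dim A\leq d$ and $\bd(A)\geq c_kd^{k/2}$.
\eenum
\end{corollary}

\begin{proof}
For (1), take $t=2$ and the largest $k$ with $3k(k+3)\leq m$. Then $k\geq1$ and $m<3(k+1)(k+4)<3(k+5/2)^2$. Complete $A_k$ to a unital subalgebra of $M_m(F)$ by adding a block of scalar matrices. This does not change its identities, and $\bd(A_k)\geq2^{k+1}-2\geq2^k$. The second claim follows by taking $m=\lfloor\sqrt d\rfloor$. For (2), let $t$ grow and use $\dim A_k\leq(3k(k+3)/2)^2t^2$.
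\end{proof}

\begin{question}[\textbf{Full matrix algebras}]
Is $\bd(M_m(F))$ bounded by a polynomial in $m$? Our argument uses that each room of $A_k$ can be crossed only once, so it does not apply to simple algebras.
\end{question}

\section{Nilpotency index of representing algebras}\label{Representability}

In this section ``finite dimensional'' means finite dimensional over some extension field of $F$. We keep $n=3tk(k+3)/2$ and put $d:=2n^3$.

\subsection{A criterion for a large nilpotency index}

\begin{proposition}\label{criterion}
Let $\Gamma$ be a unitary $T$-ideal that contains $z_k^{[\ell]}$ for some $\ell$ and satisfies
\[\I_{\leq d}(M_{k+1}(F))\subseteq\Gamma\subseteq\I(M_{k+1}(F))+\bigcap_{i=0}^k\I(A_k^{(i)}).\]
If $B$ is finite dimensional and $\I(B)=\Gamma$, then $J(B)^{2t^k-2}\neq0$.
\end{proposition}

\begin{proof}
Extending scalars and adjoining a unit changes neither $\I(B)$ nor the nilpotency index of $J(B)$. So we may assume that $B$ is a unital algebra of matrices over an algebraically closed field $K$.

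\smallskip
\emph{Exchanging closed subpaths.} Let $pcc'q$ be a tour of height $k$ that visits all vertices, where $c,c'$ are nontrivial closed paths at the same vertex. We claim that $pcc'q-pc'cq$ is a path identity of $B$.

Cut the tour at the three points that bound $c$ and $c'$, and at one visit to each of the vertices $0,\ldots,k-1$. This gives at most $k+4\leq n$ nontrivial pieces. Replace each piece by a new arrow with the same ends. Then $pcc'q-pc'cq$ becomes a multilinear element $\kappa$ whose two paths visit all vertices. Under a homomorphism to $M_{k+1}(K)$, either some $e_a$ is sent to $0$ and both paths vanish, or all the $e_a$ have images of rank one and closed paths at the same vertex commute. So $\kappa$ is a path identity of $M_{k+1}(K)$. By Lemma \ref{conversion}(2) and \eqref{D}, $\kappa^{[2n]}\in\I_{\leq d}(M_{k+1}(F))\subseteq\Gamma$. By Lemma \ref{conversion}(1), $\kappa$ is a path identity of $B$. Substituting back the pieces proves the claim.

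\smallskip
\emph{A tour that does not vanish.} By Lemma \ref{conversion}(1), $z_k$ is a path identity of $B$. Any two tours of $z_k$ are connected by exchanges as above, and $\sigma(z_k)\neq0$. Hence each tour $w$ of $z_k$ is a path identity of $B$.

Fix such a $w$. Call \emph{leaf} a subpath $\alpha\beta$ formed by a down and an up step of level $1$, and let $w'$ be obtained from $w$ by deleting one of its $t^k$ leaves. Suppose that we insert a leaf with new arrows into $w'$, at any visit to the vertex $1$. One exchange moves it to the place of the deleted leaf. Therefore
\[\text{every tour obtained by inserting a leaf into $w'$ is a path identity of $B$.}\tag{L}\label{L}\]

The profile $\nu$ of $w'$ is less than $\theta$. By Lemma \ref{conversion}(1) and \eqref{W}, $\xi^{2\nu}$ occurs in $w'^{[\ell']}$ for every $\ell'$. By Proposition \ref{occurs}(1), none of these polynomials lies in $\Gamma$. So, by Lemma \ref{conversion}(2), there is a homomorphism $\rho:\Pi_k\to B$ with $\rho(w')\neq0$.

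\smallskip
\emph{The leaves are sent to the radical.} By the Wedderburn--Malcev theorem, $B=S\oplus J(B)$ for a semisimple subalgebra $S$ containing the idempotents $\rho(e_a)$. Since $w'$ is multilinear, we may assume that each of its arrows is sent either into $S$ or into $J(B)$.

Let $\alpha\beta$ be a leaf of $w'$ and suppose that $\rho(\alpha)\in S$. As $S$ is von Neumann regular, $\rho(\alpha)=\rho(\alpha)b\rho(\alpha)$ for some $b\in\rho(e_0)S\rho(e_1)$. Insert a new leaf $\alpha'\beta'$ just before $\alpha\beta$, and send $\alpha'$ to $\rho(\alpha)$ and $\beta'$ to $b$. The new tour has value $\rho(w')\neq0$, which contradicts \eqref{L}. If $\rho(\beta)\in S$ we argue in the same way, inserting the new leaf just after $\alpha\beta$. Thus all $2(t^k-1)$ steps of level $1$ of $w'$ are sent into $J(B)$, and $0\neq\rho(w')\in J(B)^{2t^k-2}$.
\end{proof}

Applying the criterion to $\Gamma=\I(A_k)+\I(M_{k+1}(F))$ we get:

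\begin{corollary}
Every finite-dimensional algebra $B$ generating the variety $\V(A_k)\cap\V(M_{k+1}(F))$ satisfies $J(B)^{2t^k-2}\neq0$.
\end{corollary}

\subsection{$T$-ideals generated in low degree}
\mbox{}\medskip

We need two lemmas to get an example defined by identities of low degree. The first shows that, on each $A_k^{(i)}$ separately, $z_k$ vanishes because of a short identity.

\begin{lemma}\label{short}
For $0\leq i\leq k$ and all large $\ell$ we have $z_k^{[\ell]}\in\I_{\leq d}(A_k^{(i)})$.
\end{lemma}

\begin{proof}
Put $Y_0:=e_0$. For $j\geq1$ let $Y_j$ be a path $j\to j-1\to\cdots\to0\to j$ with $j+1$ arrows. It is full. Every tour of $z_j$ begins with $j$ down steps, so it is the image of $Y_j$ under a substitution.

Define $\zeta_j$ for $i\leq j\leq k$ as follows. In each formula $Q_r:=\alpha_rY_{j-1,r}\beta_r$, where the $Y_{j-1,r}$ are copies of $Y_{j-1}$, and all arrows are chosen distinct:
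\[\zeta_j:=\begin{cases}
e_0&\text{if }j=i=0,\\
\cyc(Q_1,\ldots,Q_t)&\text{if }j=i\geq1,\\
Q_1\cdots Q_{t-1}\,\alpha_t\zeta_{j-1}\beta_t&\text{if }j>i.
\end{cases}\]
By Lemma \ref{vanishing}, $\zeta_k$ is a path identity of $A_k^{(i)}$, also after extension of scalars. It is multilinear in at most $\sum_{j=1}^kt(j+2)\leq n$ arrows. So $\zeta_k^{[2n]}\in\I_{\leq d}(A_k^{(i)})$ by Lemma \ref{conversion}(2) and \eqref{D}.

Moreover, $z_j$ is a linear combination of images of $\zeta_j$ under substitutions. For $j=i$, expand all the copies of $z_{j-1}$ into tours. For $j>i$, in each cyclic summand of $z_j$ expand the first $t-1$ copies into tours and apply induction to the last one.

The $T$-ideal $\I_{\leq d}(A_k^{(i)})$ is unitary and contains the Capelli identity of rank $n^2+1$. By Kemer's theorem it equals $\I(B)$ for a unital finite-dimensional algebra $B$ over an algebraically closed field. By Lemma \ref{conversion}(1), $\zeta_k$ is a path identity of $B$, and hence so is $z_k$. Lemma \ref{conversion}(2) finishes the proof.
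\end{proof}

The second lemma encodes an intersection of $T$-ideals without computing generators for it.

\begin{lemma}\label{encoding}
Let $1\leq m\leq n-3$. Let $\Gamma_0,\ldots,\Gamma_m$ be $T$-ideals generated in degree at most $d$, each containing $s_{2n}$ and the Capelli identity of rank $r:=n^2+1$. Put $\Gamma:=\Gamma_0+\bigcap_{i=1}^m\Gamma_i$. Then there are a polynomial $p$ and a $T$-ideal $\Delta$, generated in degree at most $3n^3$ and containing a Capelli identity, such that
\[pf\in\Delta\iff f\in\Gamma\]
for every polynomial $f$ with no variable in common with $p$.
\end{lemma}

\begin{proof}
For $0\leq i\leq m$ put $h_i:=y^i[y,y']y^{m-i}$. Let $g$ be the product of two copies of $s_{2n}$ in disjoint sets of new variables, and put $p:=h_0g$. Let $\Delta$ be generated by:
\begin{itemize}
\item the polynomial $(h_0+\cdots+h_m)g$;
\item the polynomials $h_igf$ and $h_igxf$, for $0\leq i\leq m$, where $x$ is a new variable and $f$ runs over generators of $\Gamma_i$ of degree at most $d$, written in further new variables;
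\item the Capelli identity of rank $3r$.
\end{itemize}
The degrees are at most $\max(m+4n+d+3,\,6r)\leq3n^3$, and $h_ig\Gamma_i\subseteq\Delta$. If $f=f_0+f'$ with $f_0\in\Gamma_0$ and $f'\in\bigcap_{i\geq1}\Gamma_i$, then
\[pf=h_0gf_0+(h_0+\cdots+h_m)gf'-\sum_{i\geq1}h_igf'\in\Delta.\]

For the converse we construct an algebra satisfying $\Delta$. Put $W:=\FX/\bigcap_{i\geq0}\Gamma_i$ and let $\bar\Gamma_i$ be the image of $\Gamma_i$ in $W$. Let $L$ be the free nonunital algebra on $y,y'$ modulo all monomials of degree at least $m+2$ in $y$ or at least $2$ in $y'$. Then $L^{m+3}=0$, and the elements $h_i\in L$ are linearly independent and annihilated by $L$ on both sides. If $l,l'\in L$ have linear parts $ay+by'$ and $a'y+b'y'$, then
\[h_i(l,l')=a^m(ab'-a'b)\,h_i,\tag{H}\label{H}\]
where the scalar does not depend on $i$. Put
\[V:=\sum_{i=0}^mh_i\otimes\bar\Gamma_i+(h_0+\cdots+h_m)\otimes W^1,\]
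an $(L,W)$-subbimodule of $L^1\otimes W^1$. Consider the triangular algebra
\[R:=\begin{pmatrix}L&L^1\otimes F^{1\times n}&(L^1\otimes W^1)/V\\0&M_n(F)&F^{n\times1}\otimes W^1\\0&0&W\end{pmatrix},\]
with the natural actions and with $(l\otimes\lambda)(\mu\otimes w):=(\lambda\mu)\,l\otimes w+V$.

The three diagonal blocks satisfy $s_{2n}$, so all values of $g$ on $R$ lie in the upper right corner. By \eqref{H} and the definition of $V$, the first two kinds of generators of $\Delta$ vanish on $R$.

The diagonal blocks also satisfy the Capelli identity of rank $r$. Evaluate a multilinear polynomial alternating in $3r$ variables at elements each lying in a single block. If three of the values lie off the diagonal, every monomial vanishes. Otherwise $r$ of the alternating variables take values in the same diagonal block. Group the monomials into orbits under the permutations of these $r$ variables. Each group has a factor that is alternating in them and begins and ends with one of them. This factor vanishes if one of its variables takes a value outside that block, and otherwise it vanishes by the Capelli identity. Thus $R$ satisfies $\Delta$.

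For $b_i,b_i'\in M_n(F)$ we have
\[s_{2n}(1\otimes\lambda,b_1,\ldots,b_{2n-1})\,s_{2n}(b_1',\ldots,b_{2n-1}',\mu\otimes1)=\big(\lambda\,s_{2n-1}(b)\,s_{2n-1}(b')\,\mu\big)\,1\otimes1+V.\]
Since $s_{2n-1}$ is not an identity of $M_n(F)$, we can choose $b,b'$ with both standard polynomials nonzero. After conjugating $b'$ their product is nonzero too. Hence $g$ takes the value $1\otimes1+V$.

Now suppose that $pf\in\Delta$. Give $g$ this value, send $y,y'$ to the generators of $L$, and send the variables of $f$ to their classes in $W$. We get $h_0\otimes\bar f\in V$, that is,
\[h_0\otimes\bar f=\sum_{i=0}^mh_i\otimes(\gamma_i+v)\quad\text{with }\gamma_i\in\bar\Gamma_i,\ v\in W^1.\]
Comparing coefficients of the $h_i$ gives $v=-\gamma_i\in\bar\Gamma_i$ for all $i\geq1$, and $\bar f=\gamma_0+v$. Therefore $f\in\Gamma$.
\end{proof}

We can now prove the lower bound for the representability theorem.

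\begin{theorem}\label{kemer}
For every $k\geq1$ there is a $T$-ideal $\Delta_k$, generated in degree at most $81k^3(k+3)^3$ and containing a Capelli identity, such that every finite-dimensional algebra $B$ with $\I(B)=\Delta_k$ satisfies
\[J(B)^{2^{k+1}-2}\neq0.\]
In particular, for $T$-ideals generated in degree at most $r$, the least nilpotency index of the radical of a representing algebra can be $2^{\Omega(r^{1/6})}$.
\end{theorem}

\begin{proof}
Take $t=2$, so that $n=3k(k+3)$. Apply Lemma \ref{encoding} with $m=k+1$ to
\[\Gamma_0:=\I_{\leq d}(M_{k+1}(F)),\qquad\Gamma_{i+1}:=\I_{\leq d}(A_k^{(i)})\quad(0\leq i\leq k).\]
Its hypotheses hold because all these algebras embed in $M_n(F)$. Let $\Gamma$, $p$ and $\Delta_k:=\Delta$ be as in the lemma. Then $\Delta_k$ is generated in degree at most $3n^3=81k^3(k+3)^3$. The $T$-ideal $\Gamma$ is unitary, and by Lemma \ref{short} it satisfies the hypotheses of Proposition \ref{criterion}.

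Let $B$ be finite dimensional with $\I(B)=\Delta_k$, and let $P$ be the set of values of $p$ on $B$. Then
\[I:=\{b\in B\mid PB^1b=0\}\]
is an ideal of $B$. Let $f$ be a polynomial with no variable in common with $p$, and let $x$ be a new variable. Then $f\in\I(B/I)$ if and only if $pf$ and $pxf$ belong to $\Delta_k$. By Lemma \ref{encoding} this happens if and only if $f\in\Gamma$. Hence $\I(B/I)=\Gamma$, and Proposition \ref{criterion} gives $J(B/I)^{2^{k+1}-2}\neq0$. Since $J(B/I)$ is the image of $J(B)$, the result follows.
\end{proof}

\end{document}
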